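\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Multi-budgeted directed cuts, one augmenting path at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a multi-budgeted cut problem, edges of a directed graph carry colors from $\{1,\ldots,\ell\}$, and a solution may delete at most $k_i$ edges of color $i$.
Kratsch, Li, Marx, Pilipczuk, and Wahlstr\"om proved that the multi-budgeted versions of minimum cut, \textsc{Skew Multicut}, and \textsc{Directed Feedback Arc Set} are FPT with parameter $k=k_1+\cdots+k_\ell$.

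We give a simpler proof. If a minimum cut has more than $k_i$ edges of color $i$, then a largest flow avoiding color $i$ has $k_i+1$ augmenting paths that share no edge of that color.
Every solution spares the color-$i$ edges of one of these paths, and making them undeletable increases the largest flow avoiding color $i$.
This one rule solves the cut problem, and one more line enumerates multi-budgeted important separators.
The parameter dependence improves from $2^{k^2\ell}$ to $2^{k^2}$ for the cut problem, and from $2^{\Oh(k^3\log k)}$ to $2^{\Oh(k^2)}$ for the other two. For any fixed number of colors it becomes $2^{\Oh(k\log k)}$.
\end{abstract}

\section{Introduction}

Many parameterized algorithms for graph separation problems bound the depth of a search tree by the value of a flow.
The best-known example is the enumeration of important separators~\cite{Marx06,CLL09}, which underlies the algorithms of Chen et al.~\cite{CLLOR08} for \textsc{Skew Multicut} and \textsc{Directed Feedback Arc Set}.
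Motivated by weighted cut problems, Kratsch, Li, Marx, Pilipczuk, and Wahlstr\"om~\cite{KLMPW} extended this method to several simultaneous budgets. Their basic problem is the following.

\begin{quote}
\textsc{Multi-budgeted Cut}\\
\textbf{Input:} A directed graph $G$, disjoint sets $X,Y\subseteq V(G)$, possibly overlapping color classes $E_1,\ldots,E_\ell\subseteq E(G)$, and integer budgets $k_1,\ldots,k_\ell\geq 1$.\\
\textbf{Question:} Does some $S\subseteq E_1\cup\cdots\cup E_\ell$ with $|S\cap E_i|\leq k_i$ for all $i$ meet every path from $X$ to $Y$?
\end{quote}

Let $k=\sum_i k_i$ and $N=|V(G)|+|E(G)|$.
The problem is NP-hard already for two colors. The main result of~\cite{KLMPW} is that it can be solved in time $\Oh(2^{k^2\ell}kN)$, and that the multi-budgeted versions of \textsc{Skew Multicut} and \textsc{Directed Feedback Arc Set} can be solved in time $2^{\Oh(k^3\log k)}N$.
The last two algorithms rest on a bound of $2^{\Oh(k^2\log k)}$ on the number of multi-budgeted important separators. (These are Theorems 1, 2, and 9 of the arXiv version.)

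These results remain in use, for instance in Kenig's work on cut-uncut problems~\cite{Kenig}, and we know of no later simplification.
Directed flow-augmentation~\cite{KKPW} offers another route to the tractability of \textsc{Multi-budgeted Cut}. However, its proof is much longer, and its cost of $2^{\Oh(k^4\log k)}N^{\Oh(1)}$ does not recover the bounds above.

We reprove all three results by a shorter argument, which also improves the bounds. We express them through
\[
\beta=\prod_{i=1}^{\ell}(k_i+1),\qquad\text{which satisfies}\qquad k+1\leq\beta\leq\min\{2^k,(k+1)^\ell\}.
\]

\paragraph*{A different measure of progress}
The algorithm of~\cite{KLMPW} guesses the whole table recording which colors the solution uses on which paths of a maximum flow. It then makes the edges ruled out by the table undeletable, and measures progress by the flow value.
A guess need not increase this value, and the case where it stalls needs its own argument.

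We instead keep track, for each color $i$, of the maximum flow in $G-E_i$.
We guess only one out of $k_i+1$ paths. Some guess is right by the pigeonhole principle, and \emph{every} guess increases the flow in $G-E_i$. Thus there is no table and no stalled case.

\begin{theorem}\label{thm:cut}
\textsc{Multi-budgeted Cut} can be solved in time $\Oh\bigl(\prod_{i=1}^\ell (k_i+1)^{k-k_i}\cdot kN\bigr)$, and hence in time $\Oh(2^{k^2}kN)$.
\end{theorem}

The saving is larger for important separators.
There the stalled case is handled in~\cite{KLMPW} by tracking the edges that lie in minimum cuts, running a second recursion that shrinks the table, and uncrossing two cuts with a color-by-color charging argument.
We need none of these steps, and we obtain the following.

\begin{theorem}\label{thm:dfas}
\textsc{Multi-budgeted Skew Multicut} and \textsc{Multi-budgeted Directed Feedback Arc Set} can be solved in time $\beta^{\Oh(k)}N$. This is at most $2^{\Oh(k^2)}N$, and at most $2^{\Oh(k\log k)}N$ for fixed $\ell$.
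\end{theorem}

Theorem~\ref{thm:cut} is proved in Section~\ref{sec:cut}. Important separators and Theorem~\ref{thm:dfas} are the subject of Section~\ref{sec:imp}.
We do not revisit the independent results of~\cite{KLMPW} on NP-hardness and on the number of closest solutions to \textsc{Weighted $st$-cut} and \textsc{Chain $\ell$-SAT}.

\paragraph*{Ideas taken from earlier work}
Making the edges of one color on one path undeletable in order to increase a flow is an idea of~\cite{KLMPW}. What is new here is the choice of the flows and of the paths (Lemma~\ref{lem:branch}).
Moving the source past the minimum cut closest to $Y$ is the classic step for important separators~\cite[Chapter 8]{book}.
The two reductions in Section~\ref{sec:app} are due to Chen et al.~\cite{CLLOR08} and were adapted to budgets in~\cite{KLMPW}; we include their proofs.
In the first of them we save a factor $k$ in the exponent by the standard device of paying for each cut according to its own size (see, e.g.,~\cite[Section 2.1]{LRS26}).

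Apart from textbook facts on flows, our only black box is a linear-time FPT algorithm for ordinary \textsc{Directed Feedback Vertex Set}~\cite{LRS18}. As in~\cite{KLMPW}, it is used only to start the feedback arc set algorithm.

\section{Preliminaries}\label{sec:prelim}

Paths and cycles are directed. An edge is \emph{colored} if it lies in some $E_i$.
The \emph{profile} of an edge set $S$ is $d(S)=(|S\cap E_1|,\ldots,|S\cap E_\ell|)$.
All vectors have nonnegative integer entries and are compared coordinatewise. With $\bk=(k_1,\ldots,k_\ell)$, there are exactly $\beta$ vectors $\bp\leq\bk$. Note also that $\ell\leq k$.

A \emph{cut} is a set of colored edges that meets every $X$--$Y$ path. A \emph{solution} is a cut $S$ with $d(S)\leq\bk$, so it has at most $k$ edges.
We write $R(S)$ for the set of vertices reachable from $X$ in $G-S$.

Colored edges have capacity $1$, and all other edges have capacity $\infty$. Let
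\[
\lambda=\text{the maximum $X$--$Y$ flow value in }G,\qquad
\mu_i=\text{the maximum $X$--$Y$ flow value in }G-E_i .
\]
To \emph{freeze} a set $D$ of edges is to remove it from all color classes.
The cuts after freezing are exactly the former cuts that are disjoint from $D$, and their profiles do not change.
Freezing can only raise capacities and add edges to the graphs $G-E_i$, so it decreases none of $\lambda,\mu_1,\ldots,\mu_\ell$. Neither does enlarging $X$.

We use the following standard facts~\cite{FF62}, in which $G_f$ is the residual network of a flow $f$.
\begin{itemize}
\item[(F1)] In a network of size $\Oh(N)$ with integral or infinite capacities, $k+1$ rounds of the Ford--Fulkerson algorithm take $\Oh(kN)$ time. They either show that the maximum flow value exceeds $k$, or give an integral maximum flow, its decomposition into unit paths, and a minimum cut, whose capacity equals the flow value.
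\item[(F2)] If $f$ is a flow of value $\mu$ in $G$, then the maximum flow value in $G_f$ is $\lambda-\mu$.
\item[(F3)] If $f$ is a maximum flow and $M$ is the set of vertices that cannot reach $Y$ in $G_f$, then the edges of $G$ leaving $M$ form a minimum cut, called \emph{closest to $Y$}. If $v\notin Y$ is the head of one of its edges, then adding $v$ to $X$ creates an augmenting path, and so increases $\lambda$.
\end{itemize}

Finally, suppose that in a finite rooted tree the numbers of children of the inner nodes multiply to at most $L$ along every root-to-leaf path. Then the tree has at most $L$ leaves, since a uniformly random descent reaches each leaf with probability at least $1/L$.

\section{Multi-budgeted cut}\label{sec:cut}

Everything rests on the following observation.

\begin{lemma}\label{lem:branch}
Suppose that $\lambda\leq k$ and that a minimum cut $C$ has at least $r$ edges of color $i$.
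Then $\mu_i\leq\lambda-r$, and in time $\Oh(kN)$ one can find pairwise disjoint sets $D_1,\ldots,D_r\subseteq E_i$ such that freezing any one of them increases $\mu_i$.
\end{lemma}
\begin{proof}
The set $C\setminus E_i$ is a cut in $G-E_i$, so $\mu_i\leq\lambda-r$.
Take an integral maximum flow $f$ of $G-E_i$ and regard it as a flow in $G$.
By (F2) and (F1), we can find $r$ paths $Q_1,\ldots,Q_r$ from $X$ to $Y$ in $G_f$ that together respect the residual capacities.
Let $D_j$ be the set of edges of color $i$ on $Q_j$.

An edge of color $i$ carries no flow in $f$, so it occurs in $G_f$ only forwards and with capacity $1$. Hence the sets $D_j$ are disjoint.
Augmenting $f$ by one unit along $Q_j$ gives a flow of value $\mu_i+1$ that uses no edge of $E_i\setminus D_j$. Once $D_j$ is frozen, this flow avoids color $i$.
\end{proof}

The algorithm, shown in Figure~\ref{fig:solve}, applies the lemma whenever a minimum cut exceeds a budget.

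\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.88\linewidth}
\textbf{Solve}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a.] If $\lambda>k$, abandon this branch.
\item[b.] Compute a minimum cut $C$. If $d(C)\leq\bk$, report $C$ and halt.
\item[c.] Otherwise pick $i$ with $|C\cap E_i|>k_i$ and apply Lemma~\ref{lem:branch} with $r=k_i+1$. For each $j$, recurse on the instance with $D_j$ frozen.
\end{itemize}
\end{minipage}}
\caption{Solving \textsc{Multi-budgeted Cut}. The answer is NO if no cut is reported.}\label{fig:solve}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Freezing creates no new solutions, so a reported cut solves the input instance.
Conversely, suppose that the current instance has a solution $S$. Then $\lambda\leq k$, so the branch survives line~a. In line~c, the at most $k_i$ edges of $S\cap E_i$ miss one of the $k_i+1$ disjoint sets $D_j$, so $S$ remains a solution in one of the recursive calls.

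Whenever we branch on color $i$, Lemma~\ref{lem:branch} gives $\mu_i<k-k_i$, and $\mu_i$ increases in every child.
Since $\mu_i$ never decreases, a root-to-leaf path branches on color $i$ at most $k-k_i$ times.
The search tree therefore has at most $\prod_i(k_i+1)^{k-k_i}\leq\beta^k\leq 2^{k^2}$ leaves. It has fewer inner nodes than leaves, as $k_i+1\geq2$, and each node takes time $\Oh(kN)$.
\end{proof}

\section{Multi-budgeted important separators with applications}\label{sec:imp}

\begin{definition}[\cite{KLMPW}]
An inclusion-wise minimal cut $S$ with $d(S)\leq\bk$ is \emph{important} if no other minimal cut $C$ satisfies both $R(S)\subseteq R(C)$ and $d(C)\leq d(S)$.
\end{definition}

In~\cite{KLMPW} the cuts may also be required to lie in a given set $Z$. This case is covered by first freezing all edges outside $Z$.

\begin{theorem}\label{thm:imp}
In time $\beta^{\Oh(k)}N$ one can list at most $\beta^{2k+1}$ minimal cuts of profile at most $\bk$, among which are all important cuts.
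\end{theorem}

We try each profile in turn as the vector of budgets, so that only the sets $R(\cdot)$ remain to be compared.

\begin{lemma}\label{lem:cover}
Let $\bp\leq\bk$ and $p=\sum_i p_i$.
In time $\beta^{\Oh(k)}N$ one can compute a family $\F(\bp)$ of at most $\beta^{2p}$ cuts, each of profile at most $\bp$, such that for every cut $S$ with $d(S)\leq\bp$ some $C\in\F(\bp)$ has $R(S)\subseteq R(C)$.
\end{lemma}

\begin{figure}[htbp]
\centering
\fbox{\begin{minipage}{0.88\linewidth}
\textbf{List}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a.] If $\lambda>p$, abandon this branch.
\item[b.] Compute the minimum cut $C$ closest to $Y$.
\item[c.] If $d(C)\not\leq\bp$, pick $i$ with $|C\cap E_i|>p_i$ and apply Lemma~\ref{lem:branch} with $r=p_i+1$. For each $j$, recurse on the instance with $D_j$ frozen.
\item[d.] Otherwise output $C$. For each head $v\notin Y$ of an edge of $C$, recurse on the instance with $v$ added to the source set.
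\end{itemize}
\end{minipage}}
\caption{Computing $\F(\bp)$. Flows and cuts refer to the current colors and source set.}\label{fig:list}
\end{figure}

\begin{proof}
Let $\F(\bp)$ be the output of the procedure in Figure~\ref{fig:list}.
The procedure only freezes edges and adds sources, so each output is a cut of the input instance with profile at most $\bp$.

Consider a root-to-leaf path of the search tree.
As before, it branches on color $i$ at most $p-p_i$ times, each time into $p_i+1\leq k_i+1$ children.
By (F3), its nodes that execute line~d have distinct values $\lambda\in\{0,\ldots,p\}$, and such a node has at most $\lambda$ children.
Hence the tree has depth at most $(\ell+1)p$ and at most $p!\,\beta^p$ leaves, which gives the time bound.
Each path has at most $p+1$ outputs, so $|\F(\bp)|\leq(p+1)!\,\beta^p\leq(p+1)^p\beta^p\leq\beta^{2p}$.

Now fix a cut $S$ with $d(S)\leq\bp$; the notation $R(\cdot)$ refers to the original set $X$.
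Call a node \emph{good} if no edge of $S$ has been frozen and all current sources lie in $R(S)$. The root is good, so we may consider a deepest good node.
There $S$ is still a cut, and thus $\lambda\leq p$.
The node does not branch in line~c, since $S$ would miss some $D_j$ and that child would be good.
So it outputs a cut $C$. No edge of $C$ has its head in $R(S)$, since such a head would lie outside $Y$ and give a good child in line~d.
A path from $X$ in $G-S$ stays inside $R(S)$, and therefore uses no edge of $C$. Thus $R(S)\subseteq R(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
For each of the $\beta$ vectors $\bp\leq\bk$ and each $C\in\F(\bp)$, list one minimal cut $C'\subseteq C$, found with at most $k$ reachability tests.
If $S$ is important, then for $\bp=d(S)$ some listed $C'$ has $R(S)\subseteq R(C)\subseteq R(C')$ and $d(C')\leq d(S)$. Hence $C'=S$.
\end{proof}

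\subsection{Applications}\label{sec:app}

In both problems below, the input includes a directed graph $G$ with color classes and budgets as before.

\begin{quote}
\textsc{Multi-budgeted Skew Multicut}\\
\textbf{Further input:} Terminal pairs $(s_1,t_1),\ldots,(s_q,t_q)$. A path from $s_a$ to $t_b$ with $a\geq b$ is called \emph{forbidden}.\\
\textbf{Question:} Does some set $S$ of colored edges with $d(S)\leq\bk$ meet every forbidden path?
\end{quote}

\begin{quote}
\textsc{Multi-budgeted Directed Feedback Arc Set}\\
\textbf{Question:} Does some set $S$ of colored edges with $d(S)\leq\bk$ meet every cycle?
\end{quote}

We may assume that $q\leq2|V(G)|$. Indeed, while reading the input it suffices to keep, for each vertex, the last pair in which it is the source and the first pair in which it is the sink.
We may also assume that $s_a\neq t_b$ for $a\geq b$, since otherwise the answer is NO.
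The next two lemmas prove Theorem~\ref{thm:dfas}.

\begin{lemma}\label{lem:skew}
\textsc{Multi-budgeted Skew Multicut} can be solved in time $\beta^{\Oh(k)}N$.
\end{lemma}
\begin{proof}
A recursive call receives a subgraph $H$ and remaining budgets $\br$, initially $G$ and $\bk$. It accepts if $H$ has no forbidden path.
Otherwise let $a$ be the largest index such that $s_a$ reaches $\{t_1,\ldots,t_a\}$ in $H$, and set $X=\{s_a\}$ and $Y=\{t_1,\ldots,t_a\}$. Every forbidden path of $H$ then ends in $Y$.
For each nonzero $\bp\leq\br$, compute $\F(\bp)$ in $H$, and recurse on $(H-C,\br-\bp)$ for each $C\in\F(\bp)$.

A solution for a child, together with $C$, is a solution for $(H,\br)$.
Conversely, let $S$ be a solution for $(H,\br)$, and let $D\subseteq S$ be the set of edges of $H$ leaving $R(S)$.
Then $D$ is a cut, and it is nonempty because $s_a$ reaches $Y$.
For $\bp=d(D)$, Lemma~\ref{lem:cover} gives $C\in\F(\bp)$ with $R(S)\subseteq R(D)\subseteq R(C)$.
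The tails of the edges of $D$ thus lie in $R(C)$, so they cannot reach $Y$ in $H-C$. Hence no forbidden path of $H-C$ uses an edge of $D$, and $S\setminus(C\cup D)$ is a solution for $(H-C,\br-\bp)$.

A call is determined by a sequence of nonzero vectors whose entries sum to at most $k$ in total, together with one cut for each vector.
There are at most $\beta^k$ such sequences (pad them to length $k$ with zero vectors). By Lemma~\ref{lem:cover}, each admits at most $\beta^{2k}$ choices of cuts. So there are at most $\beta^{3k}$ calls.
To find $a$ in time $\Oh(N)$, search backwards from $t_1,t_2,\ldots$ in this order, never revisiting a vertex; this labels each vertex with the least $b$ such that it reaches $t_b$, if there is one.
Each call therefore takes time $\beta^{\Oh(k)}N$.
\end{proof}

\begin{lemma}
\textsc{Multi-budgeted Directed Feedback Arc Set} admits an algorithm with running time $\beta^{\Oh(k)}N$.
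\end{lemma}
\begin{proof}
In time $\Oh(k!\,4^kk^5N)$, the algorithm of Lokshtanov, Ramanujan, and Saurabh~\cite{LRS18} finds a set $W$ of at most $k$ vertices that meets every cycle, or reports that none exists.
In the latter case the answer is NO, because the tails of the edges of a solution would form such a set.

For each ordering $w_1,\ldots,w_q$ of $W$, split every $w_a$ into a vertex $s_a$ with its outgoing edges and a vertex $t_a$ with its incoming edges, keeping all colors.
We claim that $G-S$ is acyclic if and only if, for some ordering, $S$ meets every forbidden path of the split graph.

If $G-S$ is acyclic, order $W$ according to a topological order of $G-S$. A path from $s_a$ to $t_b$ avoiding $S$ gives a walk of positive length from $w_a$ to $w_b$ in $G-S$, so $a<b$.
If $G-S$ has a cycle, then this cycle visits $W$, and the splitting breaks it into paths that each lead from some $s_a$ to some $t_b$.
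Whatever the ordering, the indices cannot increase all the way around the cycle, so one of these paths is forbidden.

It remains to apply Lemma~\ref{lem:skew} to each of the at most $k!$ orderings. Since $\beta\geq k+1$, the total time is $\beta^{\Oh(k)}N$.
\end{proof}

\section{Conclusion}

Kratsch et al.~\cite{KLMPW} record an example with $k$ colors and $k!$ important cuts, and point out the gap between this example and their upper bound.
Theorem~\ref{thm:imp} lowers the upper bound to $2^{\Oh(k^2)}$, and to $2^{\Oh(k\log k)}$ for any fixed number of colors, but it does not close the gap.
When all budgets equal $1$, our algorithm may raise each of $k$ flows up to $k-1$ times, with one binary guess each time.
Can the flows share these guesses, so that $2^{\Oh(k\log k)}$ suffices for any number of colors?

\end{document}
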